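# THE INDEPENDENCE OF LEXICOGRAPHIC BELIEFS

Claude

*Autonomous unpublished manuscript*

The decision-theoretic account of perfect equilibrium given by Blume, Brandenburger and Dekel in 1991 assumes that beliefs are *strongly independent*, that is, represented by a product measure over an ordered field. Their preference axiom of stochastic independence is strictly weaker. This paper supplies the missing axiomatization. With three rich sources of uncertainty, the axiom yields both the field and the product measure. On an arbitrary product space, a preference is strongly independent exactly when the axiom can be maintained after two rich sources are adjoined. One such source characterizes Kreps–Wilson consistency but does not yield perfection, and neither does the exchangeable replication used by Kohlberg and Reny. Recognizing strong independence on a finite space is complete for the existential theory of the reals.

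**1. Introduction.** Refinements of Nash equilibrium require a player to take account of events that she considers infinitely unlikely. Blume, Brandenburger and Dekel [5] (henceforth BBD) showed that such beliefs arise from subjective expected utility theory when the Archimedean axiom is weakened. They can be represented by a lexicographic probability system (LPS), or by a probability measure with values in an ordered field. In a game with three or more players, one must also say what it means to believe that the opponents choose *independently*. For real probabilities the answer is familiar: beliefs form a product measure if and only if learning about one coordinate never changes preferences among bets on the others. For lexicographic probabilities this equivalence fails.

Earlier work on independence falls into four groups:

1. Independence can be stated in terms of conditional preferences. This is the *stochastic independence* axiom of BBD; see also Battigalli and Veronesi [3]. It has a direct behavioral meaning, but, as BBD observed, it does not yield a product measure.
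2. A representing product measure over an ordered field can simply be assumed. This is *strong independence*, the hypothesis under which BBD characterize perfect equilibrium [6]. There are related descriptions by sequences of trembles and by products of individual LPSs [8, 13, 15], and an axiomatic treatment of probabilities in a field fixed in advance [16]. In these approaches the multiplication of infinitesimals is supplied by the modeler.
3. Attention can be restricted to the *relative probabilities* of states. Kohlberg and Reny [18] characterized the limits of product measures at this level by a weak independence condition imposed on exchangeable replicas. This gave a foundation for the consistent assessments of Kreps and Wilson [19]. Relative probabilities do not record how ties between acts are broken, and perfection depends on that information.
4. The Archimedean axiom can be retained. Product measures are then derived from preferences in [14, 22]. If completeness is dropped, a parallel gap opens between "epistemic" and "strong" independence of sets of probabilities [9, 28], which Cozman [10] approaches through exchangeability.

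As far as I know, no characterization of strong independence by preference axioms has been given. The purpose of this paper is to give one. Call a source of uncertainty *rich* if every act ranked between two prizes is indifferent to a bet on that source with those prizes. The main result is that a preference is strongly independent if and only if it extends to two additional rich sources without violating the BBD axiom. The hypotheses mention no field, product operation, symmetry or limit. The number two cannot be reduced: one rich source gives exactly the Kohlberg–Reny class of relative probabilities, but it admits preferences that support imperfect equilibria. The same example shows that the Kohlberg–Reny theorem becomes false when it is restated for preferences.

Section 2 sets out the framework. Section 3 introduces richness and states the representation theorems. Section 4 determines what a single auxiliary source achieves. Section 5 shows that a simple test on the original state space is not to be expected. Section 6 treats incomplete preferences, and Section 7 concludes. The Appendix contains the proofs.

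**2. Preferences without the Archimedean axiom.** A *source* is a nonempty set $\Omega_i$ with an algebra of events. The state space $\Omega$ is a product of finitely many sources. Events are identified with their indicator functions, states with singletons, and real numbers with constant functions. An *act* is a real linear combination of measurable rectangles, and its values are payoffs in units of utility. An act is *on* source $i$ if it depends only on the $i$th coordinate, and *free of* source $i$ if it does not depend on that coordinate.

The primitive is a relation $\succsim$ on acts, with strict part $\succ$ and symmetric part $\sim$.

A1 (*Weak order*) $\succsim$ is complete and transitive.

A2 (*Linearity*) $f\succsim g\Leftrightarrow \alpha f+h\succsim\alpha g+h$ for all acts $h$ and real $\alpha>0$.

A3 (*Monotonicity*) $f\ge g\Rightarrow f\succsim g$, and $1\succ0$.

On a finite space these axioms describe the preferences represented by an LPS [5]. An LPS is a list of real probability measures $(\mu_1,\dots,\mu_r)$, and $f\succsim0$ means that $(\mu_1(f),\dots,\mu_r(f))$ is lexicographically nonnegative. Here and below, a measure applied to an act denotes its expectation. An event $E$ is *null* if $E\sim0$, and a preference on a finite space has *full support* if no state is null. The BBD axiom is as follows:

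A4 (*Stochastic independence*) If $E$ is a nonnull event on source $i$ and $f$ is free of source $i$, then $f\succsim0\Leftrightarrow Ef\succsim0$.

DEFINITION. $\succsim$ is *strongly independent* if there are an ordered field $\mathbb F\supseteq\mathbb R$ and finitely additive $\mathbb F$-valued probabilities $p_i$ on the sources whose product $P$ satisfies $f\succsim g\Leftrightarrow P(f)\ge P(g)$.

Strong independence implies A1–A4, since $P(Ef)=p_i(E)P(f)$ in the situation of A4. The converse fails already for two coins $x,y\in\{-1,1\}$. Rank the act $c_0+c_1x+c_2y+c_3xy$ lexicographically by $(c_0,c_1,c_2,-c_3)$. Multiplication by $(1\pm x)/2$ preserves the sign of an act on the second coin, and similarly with the coins exchanged, so A1–A4 hold. Yet $x\succ0$, $y\succ0$ and $xy\prec0$, which no product measure allows.

**3. The richness axiom.** An Archimedean decision maker can measure any act by a bet on a roulette wheel. Without the Archimedean axiom, a wheel with real probabilities is too coarse for this purpose. The next condition asks a subjective source $j$ to do the measuring.

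A5 (*Richness of source $j$*) For every act $f$ with $1\succsim f\succsim0$, there is an event $E$ on source $j$ such that $f\sim E$.

This is a solvability condition, and it does not exclude infinitesimals.

THEOREM 1. *Suppose that at least three sources are rich. Then $\succsim$ satisfies* A1–A4 *if and only if it is strongly independent. The representing product measure is unique up to an isomorphism over $\mathbb R$ of the ordered fields generated by its values.*

The proof regards conditioning on an event as a linear operator on indifference classes of acts. These operators become the probabilities, and composition becomes multiplication. Commutativity follows from an interchange argument of the Eckmann–Hilton type [12]. The third source plays a role like that of the third factor in Debreu's theorem on additive utility [11]. Arnborg and Sjödin [1] also obtain an ordered field from richness assumptions, in a setting where operations on plausibility values are postulated.

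Two sources would not suffice in Theorem 1. Let $D\supset\mathbb R$ be Hilbert's ordered division ring [17], in which the reals are central and there are positive infinitesimals $x,y$ with $yx=2xy$. Take two copies of the interval $[0,1)$ of $D$, with finite unions of half-open intervals as events. Give $E\times E'$ the probability $\ell(E)\ell(E')$, where $\ell$ is length. The resulting preference satisfies A1–A4, and both sources are rich. Equal intervals on the two sources are indifferent, but $[0,y)\times[0,x)\succ[0,x)\times[0,y)$. No product measure over a field has these properties.

The sources in an application are usually not rich. They can, however, be considered together with auxiliary sources that are.

DEFINITION. A *$k$-source extension* of $\succsim$ is a preference on $\Omega\times Z_1\times\dots\times Z_k$ that agrees with $\succsim$ on the original acts, satisfies A1–A4, and makes each of $Z_1,\dots,Z_k$ rich.

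THEOREM 2. *A preference on a product of finitely many arbitrary sources is strongly independent if and only if it has a two-source extension.*

Now let the sources be the strategy sets of a finite game with payoff functions $u_i$. A full-support preference *supports* a mixed profile $\sigma$ if, for each player $i$ and all her strategies $s,s'$,

$$\sigma_i(s)=\sup\{c\in\mathbb R:\{s\}\succsim c\},\qquad \sigma_i(s)>0\ \Rightarrow\ u_i(s,\cdot)\succsim u_i(s',\cdot).$$

Recall that $\sigma$ is *perfect* if it is a limit of completely mixed profiles against each of which every $\sigma_i$ is a best reply [25]. Theorem 2 allows the BBD characterization [6] to be stated entirely in terms of preferences.

COROLLARY. *A profile in a finite game is a perfect equilibrium if and only if it is supported by a preference that has a two-source extension.*

**4. One auxiliary source: consistency without perfection.** Let $\Omega$ be finite and let $\succsim$ satisfy A1–A3 with full support. Its *relative probabilities* are

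$$\rho(\omega,\eta)=\sup\{c\ge0:\omega\succsim c\eta\}\in[0,\infty],\qquad\omega,\eta\in\Omega,$$

and they satisfy $\rho(\eta,\omega)=1/\rho(\omega,\eta)$. Call $\rho$ *consistent* if there are strictly positive real product measures $P_N$ with $P_N(\omega)/P_N(\eta)\to\rho(\omega,\eta)$ for all $\omega,\eta$. This is the property characterized in [18].

A4 alone does not imply consistency. For an example of a familiar type (compare [5, 18]), compare acts on a $3\times3$ space lexicographically, reading the states in the order

$$\begin{pmatrix}1&2&6\\3&5&7\\4&8&9\end{pmatrix}.$$

All rows and columns increase, so A4 holds. The states $(1,2)$, $(3,1)$, $(2,3)$ are infinitely more likely than $(2,1)$, $(1,3)$, $(3,2)$, respectively. Under a product measure, however, the two triples have the same product of probabilities. One rich source removes every obstruction of this kind.

THEOREM 3. *A system of relative probabilities on a finite product space is consistent if and only if it is induced by a full-support preference that has a one-source extension.*

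One might expect that one source also suffices in Theorem 2, or that replicas can be used instead. The Kohlberg–Reny condition has the following counterpart for preferences.

DEFINITION. $\succsim$ is *replicable* if, for every $m$, it extends to a product of $m$ copies of each source so that A1–A4 hold, with every copy counted as a source, and permuting the copies of any one source carries each act to an indifferent act.

Both expectations are false, and the difference affects the set of equilibria.

THEOREM 4. *There is a finite three-player game with an imperfect Nash equilibrium that is supported by a replicable preference having a one-source extension. In particular, this preference is not strongly independent.*

The example rests on the equation

$$A^{\mathsf T}A-B^{\mathsf T}B=zI_3,\tag{4.1}$$

where $A$ is $2\times3$ and $B$ is $3\times3$. It has no real solution with $z>0$, because a nonzero vector $v$ in the kernel of $A$ would give $-|Bv|^2=z|v|^2$. It does have complex solutions whose imaginary part is infinitesimal. These can be chosen so that every real quadratic polynomial in the entries has a real leading term. A preference involves only such polynomials, and one auxiliary source does not reveal the imaginary part.

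**5. The need for auxiliary sources.** It would be attractive to replace the extension in Theorem 2 by a few more axioms on the original finite space. There is a computational obstacle. Let $\exists\mathbb R$ denote the class of problems reducible in polynomial time to the real solvability of polynomial equations and inequalities with integer coefficients. It contains NP, and its complementary class is denoted by $\forall\mathbb R$.

THEOREM 5. *Deciding whether a rational LPS on a product of two finite sources is strongly independent is $\exists\mathbb R$-complete. It remains $\exists\mathbb R$-hard for systems that have full support and satisfy* A4.

A violation of a conventional axiom is exhibited by a bounded number of acts and events. For a given LPS, the existence of such a violation can be expressed by an existential sentence over the reals constructed in polynomial time. By Theorem 5, no list of axioms with that property characterizes strong independence unless $\exists\mathbb R=\forall\mathbb R$.

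**6. Incomplete preferences.** The conditioning operators also apply when continuity is retained and completeness is dropped. Replace A1 and A5 by the following:

A1° $\succsim$ is reflexive and transitive, and $f\succsim0$ whenever $f+\varepsilon\succsim0$ for all real $\varepsilon>0$.

A5° If $1-\varepsilon\succsim f\succsim\varepsilon$ for some real $\varepsilon>0$, then $f\sim E$ for some event $E$ on source $j$.

Under A1°, A2 and A3 there is a unique nonempty weak\*-compact convex set $K$ of real finitely additive probabilities such that $f\succsim0$ if and only if $P(f)\ge0$ for all $P\in K$ [28]. Axiom A4 now expresses epistemic independence, which does not force the extreme points of $K$ to be products [9].

THEOREM 6. *Let $\Omega$ be finite, and let $\succsim$ be represented by a nonempty compact convex set $K$ of strictly positive probabilities. Then $K$ is the convex hull of a set of product measures if and only if $\succsim$ extends to some $\Omega\times Z$ so that* A1° *and* A2–A4 *hold and $Z$ satisfies* A5°.

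The proof shows that invariance under conditioning makes the extreme points factorize. Nau [23] reaches such a conclusion for probability/utility pairs from a strengthened state-independence axiom. The step used here is the classical argument that extreme positive functionals are multiplicative [7].

**7. Discussion.** The notions of independence considered here are separated by the number of rich sources to which the same axiom can be extended. With none, one has the stochastic independence of BBD. With one, relative probabilities are consistent. With two, the whole preference comes from a product measure, and further sources impose nothing more. Thus the beliefs underlying sequential equilibrium and those underlying perfect equilibrium follow from one behavioral postulate.

Theorem 1 is a direct representation theorem under a structural assumption. Theorem 2, like the theorem of Kohlberg and Reny, refers to preferences on a larger space, and its auxiliary sources are infinite. Theorem 5 gives a reason for this form, although that reason depends on an unproved separation of complexity classes.

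## APPENDIX

Two standard tools are used repeatedly.

*Transfer.* A first-order statement about ordered fields, with real parameters, holds in $\mathbb R$ if and only if it holds in any given real closed extension of $\mathbb R$ [2, Chapter 2]. In particular, a finite real polynomial system that is solvable in an ordered extension field is solvable in $\mathbb R$. Also, a system with a parameter $\varepsilon$ that is solvable for every real $\varepsilon>0$ is solvable in a real closed extension for a positive infinitesimal $\varepsilon$.

*Ordered series.* In $\mathbb C[[\delta,t_1,\dots,t_N]]$, order the monomials lexicographically by their exponents, comparing the exponent of $\delta$ first. This is a well-ordering. The *leading coefficient* of a nonzero series is that of its least monomial, and leading coefficients multiply. Call a series *positive* if its leading coefficient $c$ has $\operatorname{Re}c>0$, or has $\operatorname{Re}c=0$ and $\operatorname{Im}c>0$. This makes the series a totally ordered real vector space. Multiplication by a series with a positive real leading coefficient preserves signs. (Such series are also used to define positivity in [27].) The real series form an ordered integral domain.

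Under A1–A4, let $V$ be the totally ordered real vector space of indifference classes $[f]$ of acts. Applying A4 to $f$ and $-f$ shows that $[Ef]$ and $[f]$ have the same sign. If $E$ is null, then $Ef\sim0$ for every $f$, since $-cE\le Ef\le cE$ for some $c$. Hence

$$f\sim0,\quad f\text{ free of }i,\quad a\text{ on }i\quad\Longrightarrow\quad af\sim0.\tag{A.1}$$

If source $j$ is rich, scaling shows that every $v>0$ in $V$ equals $c[E]$ for some real $c>0$ and nonnull event $E$ on $j$. In particular, every class contains an act on $j$.

LEMMA 1. *Assume* A1–A4, *and suppose that some source other than $i$ is rich. For each act $a$ on $i$ there is a unique linear map $T_a:V\to V$ with $T_a[f]=[af]$ for all $f$ free of $i$. It is linear in $a$, $T_1$ is the identity, and $T_E$ preserves signs when $E$ is nonnull. If $a$ and $b$ are on distinct sources and a third source is rich, then*

(i) $T_aT_b=T_bT_a$;

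(ii) $a\sim b$ *implies* $T_a=T_b$.

PROOF. Every class contains an act free of $i$, and (A.1) shows that $[af]$ does not depend on which one is chosen. Linearity is clear, and preservation of signs is A4. For the last two claims, write $v=[h]$ with $h$ on the third source. Then $T_aT_bv=[abh]=T_bT_av$. If $a\sim b$, then $h(a-b)\sim0$ by (A.1), so $T_av=T_bv$. □

By induction, if $a_1,\dots,a_r$ are on distinct sources for which the operators are defined, and $g$ is free of all these sources, then

$$T_{a_1}\cdots T_{a_r}[g]=[a_1\cdots a_rg].\tag{A.2}$$

PROOF OF THEOREMS 1 AND 2. Assume A1–A4 and let $j\ne k$ be rich sources. Let $J$ be the set of all other sources. Let $\mathcal R$ be the real algebra of operators generated by the identity and the $T_a$ with $a$ on a source in $J$.

*The algebra $\mathcal R$ is commutative.* Let $a$ and $a'$ be on sources in $J$, possibly the same one. Choose $g\sim a$ on $j$. Since $k$ is rich, Lemma 1 gives $T_a=T_g$ and $T_gT_{a'}=T_{a'}T_g$.

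*It is an ordered integral domain.* Since $j$ is rich, every $r\in\mathcal R$ commutes with $T_E$ for each event $E$ on $k$. Given $v>0$, write $v=c[E]$ with $c>0$ and $E$ nonnull on $k$. Then

$$rv=c\,rT_E[1]=c\,T_E(r[1]),$$

so $rv$ has the sign of $r[1]$. It follows that $r[1]=0$ implies $r=0$. We may therefore order $\mathcal R$ totally by declaring $r>0$ when $r[1]>0$. Sums of positive elements are positive. If $r,r'>0$, then $rr'[1]=r(r'[1])>0$, so products are positive too. Let $\mathbb F$ be the ordered field of fractions of $\mathcal R$. It contains $\mathbb R$ with its usual order.

*The operators are the probabilities.* For $i\in J$ and $E$ on $i$, put $p_i(E)=T_E$. This is a finitely additive $\mathbb F$-valued probability, since $T_E[1]=[E]\ge0$. Let $P$ be the product of the $p_i$. By (A.2) and linearity, every act $f$ depending only on the sources in $J$ satisfies $P(f)\in\mathcal R$ and

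$$P(f)[1]=[f].\tag{A.3}$$

Thus $P$ represents the preference on these acts. This proves sufficiency in Theorem 2.

Suppose now that a third source $l$ is rich. Any act $a$ on $j$ or on $k$ is indifferent to an act $g$ on $l$, and Lemma 1(ii) gives $T_a=T_g\in\mathcal R$. The definition of $p_i$ and the identity (A.3) therefore extend to all sources and all acts. This proves the representation in Theorem 1, whose converse was noted in Section 2.

For uniqueness, let $P$ and $P'$ be representing product measures. The map $P(f)\mapsto P'(f)$ is a well-defined, order-preserving, real-linear bijection between their ranges. Any two values can be written as $P(g)$ and $P(h)$ with $g$ on $j$ and $h$ on $k$, and their product is $P(gh)$. The same holds for $P'$. So the ranges are rings and the map is a ring isomorphism, which extends to their fields of fractions.

For necessity in Theorem 2, let $P$ be a representing product measure over $\mathbb F$. Take each $Z_j$ to be the interval $[0,1)$ of $\mathbb F$, with finite unions of half-open intervals as events and length $\ell$ as probability. The preference represented by $P\otimes\ell\otimes\ell$ extends $\succsim$ and satisfies A1–A4. An act with expectation $v\in[0,1]$ is indifferent to the event $[0,v)$ on either new source. □

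PROOF OF THE COROLLARY. Perfection says that, for every real $\varepsilon>0$, there is a completely mixed profile $p$ within $\varepsilon$ of $\sigma$ against which every strategy used by $\sigma$ is a best reply. For each $\varepsilon$ this is a finite polynomial system. By transfer, perfection is equivalent to the existence of such a profile over an ordered extension field with $p-\sigma$ infinitesimal. That is the same as support by a strongly independent preference. Apply Theorem 2. □

PROOF OF THEOREM 3. Suppose that $\rho$ is consistent. For every $\varepsilon>0$, some positive real product measure has ratios within $\varepsilon$ of the finite values of $\rho$, and ratios above $1/\varepsilon$ where $\rho=\infty$. Transfer gives a strongly independent full-support preference inducing $\rho$. Adjoining one interval, as above, gives a one-source extension.

Conversely, suppose that $\succsim$ has a one-source extension. The operators $T_s$, for points $s$ of the original sources, preserve signs. They commute when they belong to different sources, but no commutation within a source is available. Put $T_\omega=\prod_iT_{\omega_i}$. Writing $v>0$ as a positive multiple of an event on the auxiliary source and using A4 and (A.2), we obtain

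$$\omega\succ c\eta\quad\Longrightarrow\quad T_\omega v>c\,T_\eta v\quad\text{for all }v>0.\tag{A.4}$$

We claim that for any finite family of comparisons $\omega^k\succ c_k\eta^k$ with $c_k>0$, some positive real product measure satisfies $P(\omega^k)>c_kP(\eta^k)$ for all $k$. Normalization does not affect ratios, so it suffices to solve

$$\sum_i\bigl(x_i(\omega^k_i)-x_i(\eta^k_i)\bigr)>\log c_k\quad\text{for all }k.$$

A system $Mx>b$ is unsolvable exactly when some nonzero $y\ge0$ has $y^{\mathsf T}M=0$ and $y^{\mathsf T}b\ge0$ [24, Section 7.8]. Here $M$ is integral. The cone $\{y\ge0:y^{\mathsf T}M=0\}$ is therefore generated by integral vectors, and $y$ can be taken to be one of them. If the claim fails, repeating comparisons according to $y$ gives a list $k=1,\dots,m$, with $m\ge1$, having two properties. First, $\prod_kc_k\ge1$. Second, for each $i$, the word $\eta_i^1\cdots\eta_i^m$ is a rearrangement of $\omega_i^1\cdots\omega_i^m$.

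For a tuple $w=(w_i)$ of words, one from each source, let $T_{w_i}$ be the ordered product of the operators of the letters of $w_i$, and put

$$v(w)=\Bigl(\prod_iT_{w_i}\Bigr)[1]>0.$$

Among the finitely many tuples in which each $w_i$ rearranges $\omega_i^1\cdots\omega_i^m$, choose one that minimizes $v(w)$. Label the positions of each $w_i$ by $1,\dots,m$ so that the position labeled $k$ carries $\omega_i^k$.

For $k=1,\dots,m$ in turn, replace that letter by $\eta_i^k$ simultaneously in all the words. Because different sources commute, step $k$ changes the operator from $UT_{\omega^k}U'$ to $UT_{\eta^k}U'$, where $U$ is the product of the current prefixes and $U'$ is the product of the current suffixes. Both preserve signs. By (A.4), the value before the step exceeds $c_k$ times the value after it. The final tuple $w'$ therefore satisfies

$$v(w)>\Bigl(\prod_kc_k\Bigr)v(w')\ge v(w').$$

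But $w'$ is again a tuple of rearrangements. This contradicts minimality and proves the claim.

For $N\ge2$, apply the claim to all ordered pairs with $\rho(\omega,\eta)>0$. Take $c=(1-1/N)\rho(\omega,\eta)$ when this is finite, and $c=N$ otherwise. Full support ensures that $\omega\succ c\eta$. The resulting measures satisfy $\liminf P_N(\omega)/P_N(\eta)\ge\rho(\omega,\eta)$ for every pair. The same inequality for the reversed pair gives convergence. □

The next two lemmas prepare the example of Theorem 4. Let $\Gamma$ be the set of pairs $(A,QA)$, where $A$ is a real $2\times3$ matrix and $Q$ is a real $3\times2$ matrix with $Q^{\mathsf T}Q=I_2$. Every real $3\times3$ matrix of rank at most two has the form $QA$.

LEMMA 2. *A real polynomial $\varphi(A,B)$ of degree at most two that vanishes on $\Gamma$ equals $\operatorname{tr}\bigl(C(A^{\mathsf T}A-B^{\mathsf T}B)\bigr)$ for some real symmetric matrix $C$.*

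PROOF. The set $\Gamma$ is invariant under common scaling and under $B\mapsto-B$. Hence five parts of $\varphi$ vanish on it separately: the constant, the part linear in $A$, the part linear in $B$, the bilinear part $\beta(A,B)$, and the remaining part $\alpha(A)+\gamma(B)$. The first three are zero, because $A$ is arbitrary and the matrices $QA$ span all $3\times3$ matrices.

The matrices $Q$ span all $3\times2$ matrices, so $\beta(A,NA)=0$ for every $3\times2$ matrix $N$. Let $A$ have rows $a,a'$, and choose $N$ so that $NA=na'$ for an arbitrary column $n$. The part of this identity that is linear in $a$ reads $\beta\bigl(\binom a0,na'\bigr)=0$. The matrices $na'$ span, so $\beta\bigl(\binom a0,\cdot\bigr)=0$. Exchanging the rows gives $\beta=0$.

Finally, $\gamma(QA)=-\alpha(A)$ implies that $\gamma(UB)=\gamma(B)$ whenever $U$ is orthogonal and $B$ has rank at most two. A quadratic form is determined by its values on matrix units and their pairwise sums, so this holds for all $B$. Taking $U$ to be sign changes and permutations of rows gives $\gamma(B)=-\operatorname{tr}(CB^{\mathsf T}B)$ for some symmetric $C$. Then $\alpha(A)=\operatorname{tr}(CA^{\mathsf T}A)$. □

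For $(R,R',O,s_1,s_2)$ in the connected analytic manifold $\mathcal M=SO(2)\times SO(3)^2\times\mathbb R^2$, put

$$A=R\begin{pmatrix}s_1&0&0\\0&s_2&0\end{pmatrix}O,\qquad B^0=R'\operatorname{diag}(s_1,s_2,0)\,O.$$

By the singular value decomposition with signs, every point of $\Gamma$ is such a pair $(A,B^0)$: one completes $QR$ to a rotation $R'$. Choose real analytic coordinates $t_1,\dots,t_9$ centered at $(I,I,I,1,1)$, and near that point define

$$B=R'\operatorname{diag}\Bigl(\sqrt{s_1^2-\delta^2},\ \sqrt{s_2^2-\delta^2},\ \delta\sqrt{-1}\Bigr)O,\qquad z=\delta^2.\tag{A.5}$$

Regard $z$ and the entries of $A$ and $B$ as series in $\mathbb C[[\delta,t]]$. They satisfy (4.1), where transposition involves no conjugation. At $\delta=0$ they are real and $B=B^0$.

LEMMA 3. *Substituting these series in a real polynomial of degree at most two in $(A,B,z)$ gives either zero or a series with a real leading coefficient.*

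PROOF. Write the polynomial as $\varphi_0(A,B)+z\varphi_1(A,B)+cz^2$, with $\varphi_1$ affine. If the real series $\varphi_0(A,B^0)$ is nonzero, it contains the leading term.

Otherwise, analytic continuation on $\mathcal M$ shows that $\varphi_0$ vanishes on $\Gamma$. By Lemma 2 and (4.1), the substituted polynomial is $\delta^2\psi(A,B)+c\delta^4$, where $\psi=\operatorname{tr}C+\varphi_1$. If $\psi(A,B^0)\ne0$, the leading coefficient is again real. If $\psi(A,B^0)=0$, then the affine polynomial $\psi$ vanishes on $\Gamma$ and is zero by Lemma 2. Only $c\delta^4$ remains. □

PROOF OF THEOREM 4. *The game.* Players 1 and 2 have constant payoffs and 17 strategies each. Fifteen strategies are labeled by the entries $e$ of $(A,B)$, one by $z$, and one by $0$. On player $j$'s source, arrange the acts $20\{e\}-1$ into matrices $A_j$ and $B_j$, and let $z_j$ be the indicator of strategy $z$. Consider the 24 acts that are the entries of

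$$A_1-A_2,\qquad B_1-B_2,\qquad A_1^{\mathsf T}A_2-B_1^{\mathsf T}B_2-z_1I_3.\tag{A.6}$$

Player 3 has a strategy $*$ paying zero. For each act $f$ in (A.6), she also has two strategies paying $f$ and $-f$.

Strategy $*$ is a best reply to real mixed strategies of the others only if all 24 expectations vanish. If those strategies are completely mixed, this gives a real solution of (4.1) with $z>0$, which is impossible. So no perfect equilibrium uses $*$.

*The preference.* Work in $\mathcal O=\mathbb C[[\delta,t,w_1,\dots,w_{48}]]$, ordered as above. For players 1 and 2, give strategy $e$ the weight $(1+X_e)/20$, where $X_e$ is the corresponding entry of the series $(A,B)$. Give $z$ the weight $\delta^2$, and give $0$ the remaining weight. Four of the $X_e$ have constant term 1 and the others have constant term 0, so the remaining weight has constant term $1/20$. For player 3, give the strategies other than $*$ the weights $w_1,\dots,w_{48}$, and give $*$ the weight $1-\sum_kw_k$. Every weight has a positive real leading coefficient, and hence so does every nonempty sum of products of weights.

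Let $P$ be the product of these weights, and define $f\succsim g$ by $P(f)\ge P(g)$. This preference satisfies A1–A4 and has full support. The acts (A.6) have expectation zero, so the preference supports the profile $\sigma$ formed by the constant terms of the weights. Taking constant terms shows that they also have expectation zero under $\sigma$. Thus $\sigma$ is a Nash equilibrium. It uses $*$, so it is imperfect. By Theorem 2 and the Corollary, $\succsim$ is not strongly independent.

*Replication.* Give every copy of a source the same weights and take the product. A1–A4 hold because all nonempty events have weights with positive real leading coefficients. Permuting copies leaves expectations unchanged because $\mathcal O$ is commutative.

*The extension.* For any act $f$ of the game, $P(f)=\varphi_0+\sum_kw_k\varphi_k$, where each $\varphi_k$ is a series of the kind in Lemma 3. The summands have no monomials in common. Hence $P(f)$ is zero or has a real leading coefficient.

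Let $Z=\{v\in\mathcal O:0\le v<1\}$, with finite unions of half-open intervals as events and length $\ell$. Rank acts on $\Omega\times Z$ by $P\otimes\ell$. A1–A3 hold, as does A4 for the original sources, because multiplication by the original weights preserves signs. If $E$ is a nonempty event on $Z$ and $f$ is free of $Z$, the expectation of $Ef$ is $\ell(E)P(f)$. It has the sign of $P(f)$, since $\ell(E)>0$ and $P(f)$ is zero or has a real leading coefficient. This is A4 for $Z$. Finally, an act with expectation $v\in[0,1]$ is indifferent to $[0,v)$, so $Z$ is rich. □

PROOF OF THEOREM 5. Call a matrix $\tau\in\{-1,1\}^{m\times n}$ *realizable* if there are real numbers $x_k,y_k,c_l,d_l$ with

$$\operatorname{sign}(c_l+d_lx_k+y_k)=\tau_{kl}\quad\text{for all }k,l.\tag{A.7}$$

Realizability is $\exists\mathbb R$-hard. Indeed, it is $\exists\mathbb R$-hard to decide whether a simple wiring diagram of $n$ pseudolines can be realized by nonvertical lines [21, 26; 20, Section 4]. Let the rows of $\tau$ be the above/below sign vectors of its $1+n+\binom n2$ cells. A realization by lines, with a point in each cell, gives (A.7). Conversely, $n$ lines have at most that many cells, so (A.7) gives a simple line arrangement with exactly these sign vectors. They determine the arrangement up to equivalence (see [4]).

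*Construction.* The first source has a state $0$ and states $(k,r)$ for $k\le m$ and $r=1,2,3$. The second has a state $0$ and states $(l,r)$ for $l\le n$ and $r=1,2,3$. Form the columns and rows of acts

$$\mathbf a_k=\bigl(\{(k,1)\},\{(k,2)\},\{(k,3)\}\bigr)^{\mathsf T},\qquad \mathbf b_l=\bigl(-\{(l,1)\},-\{(l,2)\},\{(l,3)\}\bigr)$$

on the first and second source, respectively. Every act has a unique expression

$$f=e+\sum_ku_k\mathbf a_k+\sum_l\mathbf b_lv_l+\sum_{k,l}\mathbf b_l(M_{kl}+t_{kl}I_3)\mathbf a_k,$$

with real scalars $e,t_{kl}$, rows $u_k$, columns $v_l$ and traceless matrices $M_{kl}$. In the ordered ring $\mathbb R[\delta,\alpha,\beta,\gamma,\lambda_1,\dots,\lambda_m,\nu_1,\dots,\nu_n]$, put

$$a=(1,\ \alpha,\ \beta+\alpha\gamma)^{\mathsf T},\qquad b=(-\beta,\ -\gamma,\ 1),$$

so that $ba=0$. Let $P^0$ be the product measure with $P^0(\mathbf a_k)=\lambda_ka$ and $P^0(\mathbf b_l)=\nu_lb$, the states $0$ receiving the remaining mass. Every state has positive probability, and

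$$P^0(f)=e+\sum_k\lambda_ku_ka+\sum_l\nu_lbv_l+\sum_{k,l}\lambda_k\nu_l\,bM_{kl}a.$$

We claim that

$$P^0(f)=0\quad\Longleftrightarrow\quad f=\sum_{k,l}t_{kl}\,\mathbf b_l\mathbf a_k.\tag{A.8}$$

The entries of $a$ are linearly independent over $\mathbb R$, and so are those of $b$. It therefore suffices to show that $bMa=0$ identically only when $M$ is scalar. As $\alpha,\beta,\gamma$ range over the reals, $a$ ranges over all columns with first entry 1. For each such column, the corresponding rows $b$ span its annihilator. So every such column is an eigenvector of $M$, and $M$ is scalar.

Define $f\succsim_\tau g$ by $\Lambda(f)\ge\Lambda(g)$, where

$$\Lambda(f)=P^0(f)+\delta^2\sum_{k,l}\lambda_k\nu_l\tau_{kl}t_{kl}.$$

When $P^0(f)\ne0$, it determines the sign of $\Lambda(f)$. This gives A1–A3 and full support. It also gives A4, because (A.8) shows that $P^0(f)\ne0$ for every nonzero act on a single source.

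The coefficients of $\Lambda$, listed in monomial order, are $O(mn)$ rational linear functionals representing $\succsim_\tau$ lexicographically. Delete those that depend linearly on their predecessors and scale the rest to be integral. By A3, each is nonnegative at every state where all its predecessors vanish. Proceeding in order, add to each a large enough integer multiple of the sum of its modified predecessors to make it nonnegative. The largest absolute value of an original entry suffices as the multiplier. Normalizing gives an equivalent rational LPS in polynomial time.

*Correctness.* Suppose that a product measure $P$ represents $\succsim_\tau$. Then $P(\mathbf b_l)P(\mathbf a_k)=P(\mathbf b_l\mathbf a_k)$ has sign $\tau_{kl}$. The first entry of $P(\mathbf a_k)$ and the last entry of $P(\mathbf b_l)$ are positive. Dividing by them gives a solution of (A.7) in an ordered field, and transfer gives a real solution.

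Conversely, given (A.7), put

$$a_k=(1,\ \alpha+\delta x_k,\ \beta+\alpha\gamma+\delta\gamma x_k+\delta^2y_k)^{\mathsf T},$$

$$b_l=(-\beta-\delta\alpha d_l+\delta^2c_l,\ -\gamma+\delta d_l,\ 1).$$

Direct multiplication gives $b_la_k=\delta^2(c_l+d_lx_k+y_k)$. Let $P$ be the product measure over the ordered field of fractions with $P(\mathbf a_k)=\lambda_ka_k$ and $P(\mathbf b_l)=\nu_lb_l$. It reduces to $P^0$ at $\delta=0$. Hence it is positive, and $P(f)$ has the sign of $\Lambda(f)$ whenever $P^0(f)\ne0$. In the remaining case, (A.8) gives

$$P(f)=\delta^2\sum_{k,l}\lambda_k\nu_l(c_l+d_lx_k+y_k)t_{kl}.$$

Each coefficient has the same sign as the corresponding coefficient of $\Lambda(f)$. Thus $P$ represents $\succsim_\tau$, and hardness follows.

*Membership.* Let $(\mu_1,\dots,\mu_r)$ be an LPS, with dependent levels deleted. Let $\Phi(\varepsilon)$ state that some real product measure equals $\sum_kx_k\mu_k$, with all $x_k>0$ and $x_{k+1}<\varepsilon x_k$ for $k<r$. Strong independence is equivalent to $\Phi(\varepsilon)$ for every $\varepsilon>0$. To see this, note that a representing measure $P$ vanishes on the common kernel of the $\mu_k$. So $P=\sum_kP(f_k)\mu_k$, where the acts $f_k$ are dual to the $\mu_k$. Since $f_k\succ0$ and $\varepsilon f_k\succ f_{k+1}$, transfer gives $\Phi(\varepsilon)$. Conversely, a solution with infinitesimal $\varepsilon$ represents the LPS.

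By effective quantifier elimination for one block of quantifiers [2, Chapter 14], $\Phi$ is equivalent to a formula in univariate integer polynomials whose degrees and coefficient lengths are at most exponential in a polynomial of the input length. The set of positive $\varepsilon$ satisfying $\Phi$ is upward closed. If it is nonempty and has a positive infimum, that infimum is a root of one of these nonzero polynomials. By Cauchy's root bound it then exceeds $2^{-2^N}$, for an $N$ polynomial in the input length. It therefore suffices to test $\Phi(2^{-2^N})$, and this number is defined by $N$ successive squarings of $1/2$. □

PROOF OF THEOREM 6. Suppose that the extension exists, and let $V$ be its space of indifference classes, now partially ordered. Rescaling an act into $[1/3,2/3]$ and applying A5° shows that every class contains an act on $Z$. As in Lemma 1, each event $E$ on an original source defines a positive linear operator $T_E$. These satisfy (A.2) and $T_E+T_{E^c}=\mathrm{id}$.

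The extension is represented by the weak\*-compact convex set $\widehat K$ of positive linear functionals $\phi$ on $V$ with $\phi[1]=1$. Let $\phi$ be extreme. The positive functionals $\phi T_E$ and $\phi T_{E^c}$ sum to $\phi$, so each is a multiple of $\phi$. Evaluating at $[1]$ gives $\phi T_E=\phi[E]\,\phi$. By (A.2), the restriction of $\phi$ to $\Omega$ is a product measure.

By uniqueness of the representing set, restriction maps $\widehat K$ onto $K$. The inverse image of an extreme point of $K$ is a nonempty compact face of $\widehat K$, and so contains an extreme point of $\widehat K$. Every extreme point of $K$ is therefore a product measure, and $K$ is their convex hull.

Conversely, let $\Theta$ be the set of product measures in $K$, and suppose that its convex hull is $K$. Let $H$ be the set of continuous functions $\Theta\to(0,1)$, and let $Z=\{0,1\}^H$ with the algebra of finite-dimensional cylinders. Under $Q_\theta$, let the coordinates be independent, with coordinate $h$ equal to 1 with probability $h(\theta)$. Declare $f\succsim g$ when $(\theta\otimes Q_\theta)(f-g)\ge0$ for all $\theta\in\Theta$.

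This extends the preference and satisfies A1°, A2 and A3. It satisfies A4 because every nonempty event on a source has positive probability for every $\theta$. If $1-\varepsilon\succsim f\succsim\varepsilon$, then $h(\theta)=(\theta\otimes Q_\theta)(f)$ belongs to $H$, and $f$ is indifferent to the event that coordinate $h$ equals 1. This is A5°. □

## REFERENCES

[1] Arnborg, S. and Sjödin, G. (2000). Bayes rules in finite models. In *Proc. 14th European Conference on Artificial Intelligence*.

[2] Basu, S., Pollack, R. and Roy, M.-F. (2006). *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, Berlin.

[3] Battigalli, P. and Veronesi, P. (1996). A note on stochastic independence without Savage-null events. *J. Econom. Theory* **70** 235–248.

[4] Bhangale, A. and Kopparty, S. (2015). The complexity of computing the minimum rank of a sign pattern matrix. arXiv:1503.04486.

[5] Blume, L., Brandenburger, A. and Dekel, E. (1991). Lexicographic probabilities and choice under uncertainty. *Econometrica* **59** 61–79.

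[6] Blume, L., Brandenburger, A. and Dekel, E. (1991). Lexicographic probabilities and equilibrium refinements. *Econometrica* **59** 81–98.

[7] Bonsall, F. F., Lindenstrauss, J. and Phelps, R. R. (1966). Extreme positive operators on algebras of functions. *Math. Scand.* **18** 161–182.

[8] Callejas, I., Govindan, S. and Pahl, L. (2021). A finite characterization of perfect equilibria. arXiv:2111.01638.

[9] Couso, I., Moral, S. and Walley, P. (1999). Examples of independence for imprecise probabilities. In *Proc. First International Symposium on Imprecise Probabilities and Their Applications*.

[10] Cozman, F. G. (2012). Sets of probability distributions, independence, and convexity. *Synthese* **186** 577–600.

[11] Debreu, G. (1960). Topological methods in cardinal utility theory. In *Mathematical Methods in the Social Sciences, 1959* 16–26. Stanford Univ. Press.

[12] Eckmann, B. and Hilton, P. J. (1962). Group-like structures in general categories I. *Math. Ann.* **145** 227–255.

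[13] Govindan, S. and Klumpp, T. (2002). Perfect equilibrium and lexicographic beliefs. *Internat. J. Game Theory* **31** 229–243.

[14] Grabisch, M., Monet, B. and Vergopoulos, V. (2023). Subjective expected utility through stochastic independence. *Econom. Theory* **76** 723–757.

[15] Halpern, J. Y. (2010). Lexicographic probability, conditional probability, and nonstandard probability. *Games Econom. Behav.* **68** 155–179.

[16] Hammond, P. J. (1999). Non-Archimedean subjective probabilities in decision theory and games. *Math. Social Sci.* **38** 139–156.

[17] Hilbert, D. (1899 and later editions). *Grundlagen der Geometrie*. Teubner, Leipzig.

[18] Kohlberg, E. and Reny, P. J. (1997). Independence on relative probability spaces and consistent assessments in game trees. *J. Econom. Theory* **75** 280–313.

[19] Kreps, D. M. and Wilson, R. (1982). Sequential equilibria. *Econometrica* **50** 863–894.

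[20] Matoušek, J. (2014). Intersection graphs of segments and $\exists\mathbb R$. arXiv:1406.2636.

[21] Mnëv, N. E. (1988). The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. *Lecture Notes in Math.* **1346** 527–543. Springer, Berlin.

[22] Mongin, P. (2020). Bayesian decision theory and stochastic independence. *Philos. Sci.* **87** 152–178.

[23] Nau, R. (2006). The shape of incomplete preferences. *Ann. Statist.* **34** 2430–2448.

[24] Schrijver, A. (1986). *Theory of Linear and Integer Programming*. Wiley, Chichester.

[25] Selten, R. (1975). Reexamination of the perfectness concept for equilibrium points in extensive games. *Internat. J. Game Theory* **4** 25–55.

[26] Shor, P. W. (1991). Stretchability of pseudolines is NP-hard. In *Applied Geometry and Discrete Mathematics* 531–554. Amer. Math. Soc., Providence, RI.

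[27] Speyer, D. and Williams, L. (2005). The tropical totally positive Grassmannian. *J. Algebraic Combin.* **22** 189–210.

[28] Walley, P. (1991). *Statistical Reasoning with Imprecise Probabilities*. Chapman and Hall, London.
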